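\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Str}{\mathcal{W}}

\begin{document}

\title{Optimal additive spanners in nilpotent groups of class two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An additive $L$-spanner of a graph is a spanning subgraph in which no distance has grown by more than $L$. On an infinite Cayley graph, an invariant random spanner has expected degree at least $2$. Benjamini asked whether the least possible excess over $2$ is of order $L^{-D}$ when the group is virtually nilpotent of class two and has growth degree $D\ge 2$. This was known for virtually abelian groups and for the Heisenberg group with its standard generators. We prove it for all groups in question and all finite generating sets. The spanners we construct are periodic, and the lower bound holds in every nilpotency class.
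\end{abstract}

\noindent\emph{AMS subject classifications.} Primary 20F65, 05C12; secondary 20F18, 60K35.

\noindent\emph{Key words and phrases.} Additive spanners, invariant percolation, cost, nilpotent groups.

\section{Introduction}\label{s.intro}

A spanning subgraph $H$ of a connected graph $G$ is called an \emph{additive $L$-spanner} if
\[
d_H(u,v)\le d_G(u,v)+L \qquad\text{for all vertices } u \text{ and } v;
\]
see \citet{LS}. One wants such a subgraph to have few edges. A spanning tree has the fewest that connectivity permits, but it usually stretches some distances a great deal. We shall be concerned with how many more edges are needed to keep the error below $L$.

On an infinite Cayley graph, edges can be counted by means of invariance. Let $\Gamma$ be an infinite group with identity $o$ and finite symmetric generating set $S\not\ni o$. Its Cayley graph $G$ has edges $\{g,gs\}$ for $g\in\Gamma$ and $s\in S$. A random subgraph is \emph{invariant} if its law is preserved by left multiplication. If an invariant random spanning subgraph $H$ is a.s.\ connected, then
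\begin{equation}\label{e.two}
\E[\deg_H o]\ge 2
\end{equation}
by Theorem 6.1 of \citet{BLPS}. Minimizing the left-hand side under the sole constraint of connectivity is the starting point of the theory of cost, due to \citet{Levitt} and \citet{Gaboriau}. \citet{Benjamini} studies the metric version of this problem and defines
\[
s_G(L):=\inf\bigl\{\E[\deg_H o]-2;\ H \text{ is an invariant additive $L$-spanner of } G\bigr\}.
\]
A subgraph is \emph{periodic} if it is preserved by a subgroup of finite index. In that case it has finitely many translates, and a uniformly chosen one is invariant. We call the expected degree of that translate the \emph{mean degree} of the subgraph.

Suppose now that $\Gamma$ is virtually nilpotent. By \citet{Bass} and \citet{Guivarch}, balls of radius $r\ge1$ have volume comparable to $r^D$ for an integer $D$, the \emph{growth degree}. In terms of the lower central series $N=N_1\ge N_2\ge\cdots$ of a nilpotent subgroup of finite index,
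\begin{equation}\label{e.BG}
D=\sum_{j\ge1} j\,\operatorname{rank}(N_j/N_{j+1}).
\end{equation}
The following results are described in Section 3 of \citet{Benjamini}. When $N$ has class at most two, that is, when its commutators are central, $s_G(L)\to0$ as $L\to\infty$. When $\Gamma$ is virtually $\Z^d$ with $d\ge2$, the order of $s_G(L)$ is $L^{-d}$. For the Heisenberg group with its standard generators, where $D=4$, the order is $L^{-4}$. The second part of Problem 1 in Section 10 of that paper asks whether the order is $L^{-D}$ for every virtually nilpotent group of class two with $D>1$. We show that it is.

\begin{theorem}\label{t.main}
Let $G$ be any Cayley graph of a finitely generated group that is virtually nilpotent of class at most two and has growth degree $D\ge2$. Then there is a constant $C<\infty$ such that
\[
C^{-1}L^{-D}\le s_G(L)\le CL^{-D}\qquad\text{for all } L\ge1.
\]
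The upper bound is achieved by periodic spanners.
\end{theorem}

The first part of the same problem concerns upper bounds in higher class, which we do not treat. Our lower bound, however, needs no restriction on the class.

\begin{theorem}\label{t.lower}
If $G$ is a Cayley graph of a finitely generated virtually nilpotent group of growth degree $D\ge2$, then $\inf_{L\ge1}L^Ds_G(L)>0$.
\end{theorem}

Thus, in class two, an optimal spanner has about one independent cycle per ball of radius $L$.

Here is the plan for the upper bound. Up to a bounded error in length, every trip in $G$ can be made in boundedly many runs, each of which repeats one short word. It therefore suffices to keep, for each such word, a sparse family of infinite paths that spell it over and over. The difficulty is that a traveler who steps aside to such a path, follows it for a long time and then steps back arrives far from the intended place, because the two moves do not commute. The construction sketched by \citet{Benjamini} avoids this by stepping aside along the center. We can afford only boundedly many paths through each ball of radius $L$, and then most points have no such central access. Instead, we divide each run among several paths that surround the intended one, in proportions that make the commutators cancel.

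Section~\ref{s.heis} shows this cancellation in the Heisenberg group. Section~\ref{s.runs} reduces arbitrary trips to runs. The spanners are built in Section~\ref{s.upper}, and Theorem~\ref{t.lower} is proved in Section~\ref{s.lower}.

We write $d:=d_G$ and $|g|:=d(o,g)$, and we take $L$ to be an integer, which loses nothing. Commutators are $[x,y]:=x^{-1}y^{-1}xy$. A word $c$ in $S$ has $\ell(c)$ letters and also denotes the group element that it represents. The letter $C$ stands for finite constants that depend only on $\Gamma$ and $S$ and may change from line to line.

\section{The Heisenberg group}\label{s.heis}

This section treats a known case and is only an illustration; nothing later depends on it. Let $\Gamma$ be the Heisenberg group with standard generators $a,b$, and put $z:=[b,a]$. Fix an integer $R$ and consider the subgroup
\[
\Lambda:=\{a^{Ri}b^{Rj}z^{R^2k};\ i,j,k\in\Z\},
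\]
whose index is $R^4$. Keep those lines in direction $a$ that meet $\Lambda$. Each has a constant \emph{height}, meaning the exponent of $b$, and the heights that occur are the multiples of $R$. Since $|z^k|\le CR$ for $|k|\le R^2$, every vertex at one of these heights can reach a retained line by a central move of length at most $CR$. Such a move can be undone at any later time.

Suppose that we start at a height $y\in(0,R)$ and wish to multiply by $a^n$. Descending to height $0$ for the whole run results in $b^{-y}a^nb^y=a^nz^{-yn}$, whose distance from the target is unbounded in $n$. So we take $n_1$ steps at height $0$ and $n_2:=n-n_1$ steps at height $R$. The result is
\[
\bigl(b^{-y}a^{n_1}b^{y}\bigr)\bigl(b^{R-y}a^{n_2}b^{y-R}\bigr)=a^nz^{Rn_2-yn}.
\]
When $n_2$ is the integer nearest to $yn/R$, the last exponent is at most $R/2$ in absolute value. We have therefore made the trip with $n$ steps on retained lines and a bounded number of moves of length at most $CR$.

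In general, the interval $[0,R]$ of heights will be replaced by a parallelepiped in the abelianization.

\section{Trips with few runs}\label{s.runs}

In this section and the next, $\Gamma$ is as in Theorem~\ref{t.main}. Fix a torsion-free normal subgroup $N$ of finite index $q$ and class at most two. On $N$, the commutator is a homomorphism in each variable, whence
\begin{equation}\label{e.conj}
wx^nw^{-1}=x^n[w,x]^n\qquad (w,x\in N,\ n\in\Z).
\end{equation}
Let $Z$ consist of the elements of $N$ that have a positive power in $[N,N]$. Since $N$ is torsion free, $Z$ is a central subgroup of $N$. Identify $N/Z$ with $\Z^{r_1}$ and $Z$ with $\Z^{r_2}$, each with the maximum norm $\|\cdot\|$. By \eqref{e.BG}, we have $D=r_1+2r_2$. Write $\bar x$ for the image in $\Z^{r_1}$ of $x\in N$. The commutator $[w,x]$ depends only on $\bar w$ and $\bar x$.

Every $v\in\Z^{r_1}$ is the image of an element of length at most $C\|v\|$. We also have the standard estimate
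\begin{equation}\label{e.center}
|z|\le C\|z\|^{1/2}\qquad(z\in Z).
\end{equation}
Indeed, $[N,N]$ has finite index in $Z$ and is generated by finitely many commutators, while $[x,y]^{ij+k}=[x^i,y^j][x^k,y]$.

Call a word $c$ \emph{short} if $1\le\ell(c)\le q$ and $c$ represents an element of $N$. Call it \emph{straight} if, in addition, $|c^n|=n\ell(c)$ for all $n\ge1$. Let $\Str$ be the finite set of straight words. By \eqref{e.center}, we have $\bar c\ne0$ for $c\in\Str$.

That elements have nearly geodesic representatives made of boundedly many powers is due to Bodart; see Section 3 of \citet{Benjamini}, where this fact is used for the same purpose as here. We include a proof of the precise form that we need.

\begin{lemma}\label{l.runs}
Every $g\in\Gamma$ can be written as
\begin{equation}\label{e.runs}
g=t_0c_1^{n_1}t_1\cdots c_k^{n_k}t_k,\qquad \sum_{i=1}^k n_i\ell(c_i)\le|g|,
\end{equation}
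where $k\le C$, all $|t_i|\le C$, all $n_i\ge0$ and all $c_i\in\Str$.
\end{lemma}

\begin{proof}
We first obtain \eqref{e.runs} with short words in place of straight ones.

Read a geodesic word for $g$ from left to right, erasing loops in $\Gamma/N$ as they appear. More precisely, we maintain a factorization of the part already read as $h\pi$, where $h\in N$ and $\pi$ is a word whose prefixes lie in distinct cosets of $N$. Thus, $\ell(\pi)<q$. Let $s$ be the next letter. If $\pi s$ lies in a new coset, then replace $\pi$ by $\pi s$. Otherwise, $\pi s=\pi'c$ as words, where $\pi'$ is a prefix of $\pi$ and $c$ is short; in this case, replace $h$ by $h\cdot\pi'c\pi'^{-1}$ and $\pi$ by $\pi'$. List the finitely many possible pairs $(\pi',c)$ as $(\pi_i,b_i)$ for $1\le i\le m$, and put $u_i:=\pi_ib_i\pi_i^{-1}\in N$. At the end, $g=h\pi$, where $h$ is a product in which $u_i$ occurs, say, $\nu_i$ times, and
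\[
\sum_i\nu_i\ell(b_i)\le|g|.
\]
Because $u_i^y=\pi_ib_i^y\pi_i^{-1}$, it is enough to write $h$ as a product of boundedly many nonnegative powers of the $u_i$, separated by elements of bounded length, in such a way that the exponents of $u_i$ add up to $\nu_i$.

Consider finite sequences of \emph{blocks}, each block having a type in $\{1,\ldots,m\}$ and a nonnegative real size. We require the sizes of the blocks of type $i$ to add up to $\nu_i$. For $i<j$, let $A_{ij}$ be the sum of the products of the two sizes over all pairs in which a block of type $j$ precedes a block of type $i$. When the sizes are integers, a block of type $i$ and size $y$ stands for $u_i^y$, and the product of the blocks equals
\begin{equation}\label{e.collect}
u_1^{\nu_1}\cdots u_m^{\nu_m}\prod_{i<j}[u_j,u_i]^{A_{ij}}.
\end{equation}

Start with the sequence of blocks of size $1$ that gives $h$. Fix a type $i$ and hold the sizes of all other types fixed. Then $\nu_i$ and the $m-1$ quantities $A_{ij}$ or $A_{ji}$ that involve $i$ are linear functions of the sizes of type $i$. By Carath\'eodory's theorem for cones, we may keep the values of these $m$ functions while making all but at most $m$ of those sizes zero. Do this for each type in turn and discard the blocks of size zero.

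Now round each remaining size down, and append one block of each type so as to restore the totals $\nu_i$. This changes the vector of sizes of any one type by at most $2m$ in $\ell^1$ norm, and hence changes $A_{ij}$ by at most $2m(\nu_i+\nu_j)$. We now have at most $m^2+m$ blocks, all of integer size. By \eqref{e.collect}, their product becomes $h$ when multiplied by one central factor $[u_j,u_i]^{e}$ for each unordered pair $\{i,j\}$, where $e$ is an integer and $|e|\le 2m(\nu_i+\nu_j)$.

We insert these factors one at a time, each by splitting one block in two, so that there are never more than $3m^2$ blocks. Name the pair so that $\nu_i\ge\nu_j$, changing the sign of $e$ if necessary. If $\nu_i=0$, then $e=0$. Otherwise, some block of type $i$ has size $y\ge\nu_i/(3m^2)$. Write $e=\sigma y+y'$ with integers $\sigma$ and $0\le y'<y$. Then $|\sigma|\le12m^3+1$, and \eqref{e.conj} gives
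\[
u_i^y[u_j,u_i]^e=\bigl(u_j^{\sigma+1}u_i^{y'}u_j^{-\sigma-1}\bigr)\bigl(u_j^{\sigma}u_i^{y-y'}u_j^{-\sigma}\bigr).
\]
The powers of $u_j$ here have bounded length, and we count them among the separating elements. This proves \eqref{e.runs} with short words.

Finally, \eqref{e.runs} and the triangle inequality yield
\[
\sum_i\bigl(n_i\ell(c_i)-|c_i^{n_i}|\bigr)\le\sum_i|t_i|\le C,
\]
where each term on the left is nonnegative. If a short word $c$ is not straight, then $|c^a|\le a\ell(c)-1$ for some $a\ge1$, whence $n\ell(c)-|c^n|\ge\lfloor n/a\rfloor$ for all $n\ge0$. There are only finitely many short words, so those that are not straight have bounded exponents in \eqref{e.runs}. Absorb them into the $t_i$.
\end{proof}

Since $\Gamma$ is infinite, the lemma shows in particular that $\Str$ is not empty.

\section{Proof of the upper bound in Theorem \ref{t.main}}\label{s.upper}

Let $R$ be a large integer. For each $c\in\Str$, choose $x_1:=c$ and $x_2,\ldots,x_{r_1}\in N$, not depending on $R$, whose images in $\Z^{r_1}$ are linearly independent. Define
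\[
\Lambda_c:=\bigl\{x_1^{Ra_1}\cdots x_{r_1}^{Ra_{r_1}}z^{R^2};\ a_1,\ldots,a_{r_1}\in\Z,\ z\in Z\bigr\}.
\]
This is a subgroup of $N$ because $[x_i^R,x_j^R]=[x_i,x_j]^{R^2}$. Its image $\bar\Lambda_c$ is the lattice with basis $R\bar x_1,\ldots,R\bar x_{r_1}$, and its intersection with $Z$ consists of the $R^2$th powers in $Z$. Therefore,
\begin{equation}\label{e.index}
R^D\le[N:\Lambda_c]\le CR^D.
\end{equation}
Reducing coordinates modulo $R^2$ and using \eqref{e.center}, we see that
\begin{equation}\label{e.centralmove}
\text{for each $z\in Z$, there is $z'\in Z$ with $zz'\in\Lambda_c$ and $|z'|\le CR$.}
\end{equation}

For $\lambda\in\Lambda_c$, the \emph{line} through $\lambda$ is the bi-infinite path that goes from $\lambda c^n$ to $\lambda c^{n+1}$ by spelling $c$, for all $n\in\Z$. It is a geodesic, as $c$ is straight, and so it is a simple path. Let $Y_c$ be the union of these lines.

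\begin{lemma}\label{l.lines}
The following hold for all $c\in\Str$ and all sufficiently large $R$.
\begin{enumerate}
\item[(i)] Every vertex is within distance $CR$ of $\Lambda_c$.
\item[(ii)] For each $K\ge1$, a ball of radius $KR$ contains at most $CK^D$ points of $\Lambda_c$.
\item[(iii)] Any two lines of $Y_c$ coincide or have no vertex in common.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $h\in N$, choose $\lambda\in\Lambda_c$ with $\|\bar h-\bar\lambda\|\le CR$. Then $h=\lambda zw$ for some $z\in Z$ and some $w\in N$ with $|w|\le CR$. By \eqref{e.centralmove}, the coset $\Lambda_ch$ contains an element of length at most $CR$. Since $N$ has finite index, this gives (i). It also gives a set $V$ of representatives for $\Lambda_c\backslash N$ in the ball of radius $CR$ about $o$. The sets $\lambda V$ for $\lambda\in\Lambda_c$ are disjoint, and each has at least $R^D$ elements by \eqref{e.index}. Comparing volumes gives (ii).

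For (iii), suppose that $\lambda c^it=\lambda'c^jt'$, where $\lambda,\lambda'\in\Lambda_c$ and $t,t'$ are prefixes of $c$. Put
\[
\mu:=\lambda'^{-1}\lambda=x_1^{Ra_1}\cdots x_{r_1}^{Ra_{r_1}}z^{R^2}.
\]
The element $f:=c^{-j}\mu c^i=t't^{-1}$ lies in a finite subset of $N$ that does not depend on $R$. The coordinates of $\bar f$ with respect to $\bar x_1,\ldots,\bar x_{r_1}$ are
\[
p:=Ra_1+i-j,\quad Ra_2,\quad\ldots,\quad Ra_{r_1},
\]
so these numbers are bounded. For large $R$, this forces $a_2=\cdots=a_{r_1}=0$. Then $z^{R^2}=c^{-p}f$ also lies in a fixed finite set, which forces $z=o$. Thus, $\mu$ is a power of $c$ and the two lines coincide.
\end{proof}

We shall need lines in every coset of $N$. The next lemma joins all of them into a network that is sparse and in which moves of length comparable to $R$ remain of that order.

\begin{lemma}\label{l.network}
For all sufficiently large $R$, there is a periodic spanning subgraph $H$ of $G$ with the following properties.
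\begin{enumerate}
\item[(i)] For each $c\in\Str$, each coset of $N$ has an element $\gamma$ such that $\gamma Y_c\subseteq H$.
\item[(ii)] The mean degree of $H$ is at most $2+CR^{-D}$.
\item[(iii)] For all vertices $u$ and $v$, we have $d_H(u,v)\le C\bigl(d(u,v)+R\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Lambda$ be a normal subgroup of $\Gamma$ of finite index that is contained in all the $\Lambda_c$. It preserves every translate of $Y_c$ and of $\Lambda_c$. Being torsion free, it acts freely both on vertices and on unordered pairs of distinct vertices. Thus, all the choices below can be, and will be, made $\Lambda$-equivariantly. Write $\langle F\rangle$ for the average over $\Lambda\backslash\Gamma$ of a $\Lambda$-invariant function $F$.

Let $\alpha$ range over the pairs consisting of a word $c\in\Str$ and a coset $\tau N$. For each $\alpha$ independently, choose $\gamma_\alpha\in\tau N$ so that $\gamma_\alpha\Lambda_c$ is uniform among the left cosets of $\Lambda_c$ in $\tau N$. Put
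\[
Y:=\bigcup_\alpha\gamma_\alpha Y_c\qquad\text{and}\qquad X:=\bigcup_\alpha\gamma_\alpha\Lambda_c .
\]
Let $M(v)$ be the number of $\alpha$ for which $v$ is a vertex of $\gamma_\alpha Y_c$. As $c^R\in\Lambda_c$, the vertex set of $Y_c$ is a union of at most $qR$ sets of the form $\Lambda_cp$. For given $v$ and $p$, at most one coset $\gamma_\alpha\Lambda_c$ contains $vp^{-1}$. By \eqref{e.index}, then, $v$ lies in $\gamma_\alpha Y_c$ with probability at most $qR^{1-D}$. Independence gives $\E\bigl[M(v)(M(v)-1)\bigr]\le CR^{2-2D}$ for every $v$. Since $D\ge2$, we may fix the $\gamma_\alpha$ so that
\begin{equation}\label{e.cross}
\langle M(M-1)\rangle\le CR^{-D}.
\end{equation}
By Lemma~\ref{l.lines}(iii), every vertex $v$ of $Y$ satisfies
\[
\deg_Yv\le2M(v)\le2+M(v)\bigl(M(v)-1\bigr).
\]

Form $H_0$ from $Y$ by adding, for each vertex outside $Y$, one edge from it to a neighbor that is closer to $Y$. These edges contribute to the mean degree twice the density of the vertices outside $Y$. Hence, \eqref{e.cross} gives $\langle\deg_{H_0}\rangle\le2+CR^{-D}$. From any vertex, the added edges lead to $Y$ in at most $CR$ steps by Lemma~\ref{l.lines}(i), and then a line leads to $X$ in at most $qR$ steps. Thus, there is a map $f\colon\Gamma\to X$ with
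\begin{equation}\label{e.f}
d_{H_0}\bigl(v,f(v)\bigr)\le CR\qquad\text{for all } v.
\end{equation}

Say that distinct points $x,x'\in X$ are \emph{linked} if some edge $\{u,v\}$ of $G$ has $f(u)=x$ and $f(v)=x'$. Form $H$ from $H_0$ by adding one such edge for each linked pair. Property (i) is clear. By \eqref{e.f}, linked points are within distance $CR$ in $H$, and so also in $G$. Lemma~\ref{l.lines}(ii) now shows that each point of $X$ is linked to at most $C$ others. The density of $X$ is at most $CR^{-D}$ by \eqref{e.index}, so (ii) follows.

To prove (iii), it suffices, by subdividing a geodesic, to consider $d(u,v)\le R$. Apply $f$ to a geodesic from $u$ to $v$. We get a sequence from $f(u)$ to $f(v)$ whose consecutive terms are equal or linked. All its terms lie within distance $CR$ of $u$, so it takes at most $C$ distinct values by Lemma~\ref{l.lines}(ii). After erasing its loops, we are left with at most $C$ links, each of which can be crossed in $H$ in at most $CR$ steps. Together with \eqref{e.f}, this gives $d_H(u,v)\le CR$.
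\end{proof}

We now come to the cancellation that was illustrated in Section~\ref{s.heis}.

\begin{lemma}\label{l.balance}
Let $H$ be as in Lemma~\ref{l.network}. For all $g\in\Gamma$, $c\in\Str$ and $n\ge0$,
\[
d_H(g,gc^n)\le n\ell(c)+CR.
\]
\end{lemma}

\begin{proof}
Write $g=\gamma h$, where $h\in N$ and $\gamma Y_c\subseteq H$. The points of $\bar\Lambda_c-\bar h$ are the vertices of a tiling of $\mathbb{R}^{r_1}$ by parallelepipeds with edges $R\bar x_1,\ldots,R\bar x_{r_1}$. Take a tile that contains $0$, and lift its $J:=2^{r_1}$ vertices to elements $w_1,\ldots,w_J\in N$ with $|w_j|\le CR$. Then $hw_j\in\Lambda_cZ$ for each $j$, and there are $\theta_j\ge0$ with
\[
\sum_j\theta_j=1\qquad\text{and}\qquad\sum_j\theta_j\bar w_j=0.
\]
Choose integers $n_j\ge0$ with sum $n$ such that $|n_j-\theta_jn|\le1$. Define $g_0:=g$ and
\[
g_j:=g_{j-1}w_jc^{n_j}w_j^{-1}=g_{j-1}c^{n_j}[w_j,c]^{n_j}\qquad(1\le j\le J).
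\]

We claim that
\begin{equation}\label{e.leg}
d_H(g_{j-1},g_j)\le n_j\ell(c)+CR.
\end{equation}
With $y:=n_1+\cdots+n_{j-1}$, we have $g_{j-1}\in\gamma hc^yZ$. Since $N/Z$ is abelian,
\[
g_{j-1}w_j\in\gamma hw_jc^yZ\subseteq\gamma\Lambda_cc^yZ.
\]
By \eqref{e.centralmove}, there is $z'\in Z$ with $|z'|\le CR$ such that $p:=g_{j-1}w_jz'$ belongs to $\gamma\Lambda_cc^y$. The path that spells $c^{n_j}$ starting from $p$ therefore lies in $\gamma Y_c\subseteq H$. Because $z'$ is central in $N$, this path ends at $g_jw_jz'$. Its two endpoints are within distance $CR$ of $g_{j-1}$ and $g_j$, respectively, so Lemma~\ref{l.network}(iii) gives \eqref{e.leg}.

It remains to compare $g_J$ with $gc^n$. The vector
\[
\sum_jn_j\bar w_j=\sum_j(n_j-\theta_jn)\bar w_j
\]
has norm at most $CR$, however large $n$ is. It is thus the image of some $w\in N$ with $|w|\le CR$, and
\[
g_J=gc^n\prod_j[w_j,c]^{n_j}=gc^n[w,c].
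\]
Hence, $d(g_J,gc^n)\le2|w|+2|c|\le CR$. Add the inequalities \eqref{e.leg} and use Lemma~\ref{l.network}(iii) once more.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{t.main}]
Let $H$ be as in Lemma~\ref{l.network}. Given vertices $u$ and $v$, write $g:=u^{-1}v$ in the form \eqref{e.runs}. Travel from $u$ to $v$ in $H$ one factor at a time, using Lemma~\ref{l.network}(iii) for each $t_i$ and Lemma~\ref{l.balance} for each $c_i^{n_i}$. As there are boundedly many factors,
\[
d_H(u,v)\le\sum_in_i\ell(c_i)+C_0R\le d(u,v)+C_0R,
\]
where $C_0$ depends only on $\Gamma$ and $S$. For large $L$, take $R:=\lfloor L/C_0\rfloor$. Then $H$ is a periodic additive $L$-spanner of mean degree at most $2+CL^{-D}$. For the finitely many other values of $L$, take $H:=G$ and increase $C$.
\end{proof}

\section{Unavoidable cycles}\label{s.lower}

We now prove Theorem~\ref{t.lower}, which contains the lower bound in Theorem~\ref{t.main}. We follow the scheme used for $\Z^2$ in Section 2 of \citet{Benjamini}: find a cycle of the spanner in every ball of radius $CL$, and then delete one edge from each of many disjoint cycles.

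\begin{lemma}\label{l.cycle}
Let $G$ be as in Theorem~\ref{t.lower} and $L\ge1$. If $H$ is an additive $L$-spanner of $G$, then every ball of $G$ of radius $CL$ contains a simple cycle of $H$.
\end{lemma}

\begin{proof}
Translates of spanners are spanners, so we need only consider balls about $o$. Let $N$ be a nilpotent subgroup of finite index, of class $k$, with lower central series $N=N_1\ge N_2\ge\cdots$. If $N/N_2$ had rank at most $1$, then all later quotients $N_j/N_{j+1}$ would be finite, and \eqref{e.BG} would give $D\le1$. Hence, there are a homomorphism $\varphi=(\varphi_1,\varphi_2)\colon N\to\Z^2$ and elements $x,y\in N$ with $\varphi(x)=(1,0)$ and $\varphi(y)=(0,1)$. Extend $\varphi$ to $\Gamma$ by $\varphi(h\tau):=\varphi(h)$, where $h\in N$ and $\tau$ runs over a set of representatives for $N\backslash\Gamma$ that contains $o$. Choose an integer $\kappa\ge\max\{|x|,|y|\}$ such that $\varphi$ changes by at most $\kappa$ in the maximum norm along each edge of $G$. Put
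\[
\eta:=\kappa(\kappa+L)\qquad\text{and}\qquad R:=2\eta+1.
\]

Define words in $x^{\pm1}$ and $y^{\pm1}$ by
\[
W_1:=y^Rx^{2R}y^{-R}\qquad\text{and}\qquad W_{j+1}:=W_jx^{2R}W_j^{-1}.
\]
By induction, $W_j\equiv x^{2R}$ modulo $N_{j+1}$, so $W_k$ represents $x^{2R}$. It has at most $CR$ letters. Also by induction, the path in $\Z^2$ that $W_j$ traces from a point $(a,0)$ ends at $(a+2R,0)$, and its first coordinate never goes below $a$. Now start from $(-R,0)$. The path of $W_1$ runs along the boundary of the square $[-R,R]^2$, and what is appended in passing from $W_j$ to $W_{j+1}$ has first coordinate at least $R$. Thus, the path of $W_k$ avoids the interior of that square.

The words $x^{2R}$ and $W_k$ give two sequences in $N$ from $x^{-R}$ to $x^R$. Join consecutive terms of each by paths in $H$ of length at most $\kappa+L$. We obtain two walks in $H$ with the same endpoints, both inside the ball of radius $CL$ about $o$. On the first walk, $|\varphi_2|\le\eta$. On the second, $\|\varphi\|\ge R-\eta>\eta$.

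Suppose that $H$ has no simple cycle in this ball. Then erasing backtracks from either walk leaves the same path, namely, the unique simple path of $H$ in the ball from $x^{-R}$ to $x^R$. Along it, $\varphi_1$ goes from $-R$ to $R$, so it has a vertex $v$ with $|\varphi_1(v)|\le\kappa\le\eta$. As $v$ lies on the first walk, $\|\varphi(v)\|\le\eta$. This is impossible, because $v$ also lies on the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.lower}]
Let $H$ be an invariant additive $L$-spanner, and let $r\le CL$ be the radius supplied by Lemma~\ref{l.cycle}. Write $V$ for the number of vertices in a ball of radius $2r$, so that $V\le CL^D$. Give the vertices i.i.d.\ uniform labels, independent of $H$, and mark each vertex whose label is the least within distance $2r$ of it. Each vertex is marked with probability $1/V$, and the balls of radius $r$ about the marked vertices are disjoint.

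In each of these balls, independently delete one edge, chosen uniformly among those that lie on a simple cycle of $H$ inside the ball. The rest of that cycle survives, so the resulting invariant subgraph $H'$ is connected. Let each marked vertex send unit mass to each endpoint of the edge deleted in its ball. By invariance, the expected mass received at $o$ equals the expected mass sent from $o$, which is $2/V$. Applying \eqref{e.two} to $H'$, we conclude that
\[
\E[\deg_Ho]=\E[\deg_{H'}o]+\frac2V\ge2+\frac{2}{CL^D}.\qedhere
\]
\end{proof}

\end{document}
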